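# Case-cohort regression in almost linear dimension, without Donsker conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nan and Wellner proved asymptotic normality of weighted case-cohort estimators in the Cox and additive hazards models, for a fixed number $d$ of bounded covariates of bounded variation. Let $m$ be the effective sample size. We show that their influence function governs a split-sample combination of their estimators whenever $d\le m^\alpha$, for any $\alpha<1$, and that jackknife standard errors are valid. Neither sparsity nor regularity of sample paths is needed, and the event rate and sampling fraction may vanish. For the uncorrected Cox estimator the critical exponent is exactly $1/2$. The expansion also holds under stratified sampling without replacement.

## 1. Introduction

Nan and Wellner [1, Propositions 3.3 and 3.6 of the arXiv version] proved that case-cohort estimators with non-predictable weights are asymptotically linear and normal. They used a Z-theorem for bundled parameters, in which the nuisance parameter depends on the parameter of interest. They assume a fixed dimension and law, Bernoulli sampling with probabilities bounded below, and bounded covariates and weights of bounded variation.

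**Best previous results.** To my knowledge they are as follows, with $n$ the cohort size.

* *Dependent sampling.* Breslow and Wellner [2], Saegusa and Wellner [3], and Han and Wellner [4] treat fixed models under Donsker conditions, with inclusion probabilities bounded below.
* *Growing dimension in survival models.* Penalized case-cohort estimators with slowly diverging dimension are studied in [5]. For full cohorts, Bradic, Fan and Jiang [6] prove normality with $o(n^{1/3})$ active coefficients. Xia, Nan and Li [7] require $\|\Theta\|_{1,1}^2\,d\,s_0\log d=o(\sqrt n)$, where $s_0$ is the sparsity and $\Theta$ is the inverse information.
* *General Z-estimators.* For ordinary i.i.d. estimating equations, Lin, Su, Mou, Ding and Wainwright [8] show that the jackknife passes Portnoy's barrier $d\approx\sqrt n$ [9]. Their results on normality and variance estimation reach $d\approx n^{2/3}$.
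* *Smooth functionals.* All exponents below one have been reached for smooth functionals of Gaussian means and covariances [10]. The Cox estimator is not such a functional.

Results that rely on sparsity when $d>n$, or on Gaussian designs when $d\asymp n$, use assumptions not made here.

**What is new.** In the classical design, $m$ is of the order of the smaller of the expected number of cases and the expected subcohort size. Suppose $n$ is at most polynomial in $m$.

1. We obtain root-$m$ normal inference for each linear contrast when $d\le m^\alpha$, **for every $\alpha<1$**, with a Berry–Esseen bound (Theorem 1). This appears to be new even for the full-cohort Cox model.
2. The uncorrected estimators are normal for every $\alpha<1/2$. In the Cox model normality can fail at $\alpha=1/2$ (Theorem 3).
3. Covariates may be unbounded, and covariate and weight paths need only be measurable. The event rate and sampling fraction may tend to zero.
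4. The expansion and normality extend to stratified sampling without replacement (Theorem 2), a design suggested for further work in [1].

The main tool is a Z-theorem for bundled parameters in which stability under deletion of subjects replaces stochastic equicontinuity (Theorem 4).

The bias correction is the generalized jackknife [11] in split-sample form [12]; see also [10]. The proofs borrow leave-one-out arguments from [13] and the notation of stochastic domination from [14].

## 2. Setting and results

The complete data of a subject are an observed time $T\in[0,1]$, a failure indicator $\Delta$, a covariate process $Z(t)\in\mathbb R^d$, and possibly auxiliary variables. A subject $O$ consists of these data and two nonnegative weight processes $\Omega(t)$ and $W(t)$. All processes are jointly measurable.

Let $O_1,\dots,O_n$ be i.i.d. with law $P$ and empirical measure $P_n$. Write $Qf=\int f\,dQ$, $Y(t)=1\{T\ge t\}$ and $p=P(\Delta=1)>0$. With the convention $0/0=0$, put
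$$\hat\eta(t;\theta)=\frac{P_n[W(t)Y(t)e^{\theta^\top Z(t)}Z(t)]}{P_n[W(t)Y(t)e^{\theta^\top Z(t)}]}.$$
The estimators $\hat\theta$ of [1] solve
$$P_n\big[\Delta\Omega(T)\{Z(T)-\hat\eta(T;\theta)\}\big]=0\qquad\text{(Cox)},$$
$$P_n\Big[\Delta\Omega(T)\{Z(T)-\hat\eta(T;0)\}-\int_0^1\Omega Y\{Z-\hat\eta(t;0)\}Z^\top\theta\,dt\Big]=0\qquad\text{(additive)}.$$
Set $\hat\theta=0$ if there is no unique root. Let $\theta_0$ solve the same equation with $P$ in place of $P_n$ throughout. The true parameter does so when the model holds, but we do not assume that it holds.

Put $(\vartheta,\nu)=(\theta_0,1)$ in the Cox case and $(\vartheta,\nu)=(0,p)$ in the additive case. Let $\mu$ be the law of $T$ given $\Delta=1$. Suppressing the argument $t$, define
$$s=P[Ye^{\vartheta^\top Z}],\qquad \eta=P[Ye^{\vartheta^\top Z}Z]/s,\qquad X=Z-\eta,$$
$$b=WYe^{\vartheta^\top Z}/s,\qquad v=P[bXX^\top],\qquad a=\Delta\Omega(T)/p .$$
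In the Cox case set
$$A=\int v\,d\mu,\qquad \xi=aX(T)-\int bX\,d\mu .$$
In the additive case set $\zeta=\theta_0/p$ and
$$A=\int sv\,dt,\qquad \xi=aX(T)-\int bX\,d\mu-\int YX(\Omega Z-W\eta)^\top\zeta\,dt .$$
When the model holds, $\nu A^{-1}\xi$ is the influence function found in [1].

The law and the dimension may change with $n$. The constants $C,C_q$ in the following assumptions may not.

**(A1)** For all $q\ge1$, all $t$ and all unit vectors $u$,
$$E|u^\top Z(t)|^q\le C_q,\qquad E\big(|u^\top Z(T)|^q\mid\Delta=1\big)\le C_q.$$
In the Cox case the same two bounds hold with $e^{\theta_0^\top Z}$ in place of $u^\top Z$.

**(A2)** $\inf_t s(t)\ge1/C$ and $\lambda_{\min}(A)\ge1/C$.

**(A3)** Given the complete data, $W(t)$ and $\Omega(t)$ have mean one for all $t$. There are a function $w(O)$ and a number $r$ with
$$\max\{1,\ a,\ \sup_tW(t),\ \sup_t\Omega(t)\}\le w\le r,\qquad Pw\le C.$$

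The **effective sample size** is $m=n/r$. For example, suppose $R$ indicates a subcohort sampled with probability $\pi$, and $\Omega=W=\Delta+(1-\Delta)R/\pi$. Taking $w=1+\Delta/p+R/\pi$ gives $m\asymp\min(np,n\pi)$. Note that (A1) involves no supremum of a sample path.

Fix $J\ge1$. For each $j\le J$, split $\{1,\dots,n\}$ into $j$ deterministic groups whose sizes differ by at most one. Let $\bar\theta_j$ be the average of the estimators computed on these groups, weighted by group size. Define
$$\hat\theta^{[J]}=\sum_{j=1}^J\lambda_j\bar\theta_j,\qquad \lambda_j=(-1)^{j-1}\binom Jj .$$
Thus $\hat\theta^{[1]}=\hat\theta$. For a unit vector $c$, put
$$\varphi=c^\top A^{-1}\xi,\qquad \sigma^2=P\varphi^2/n,\qquad \hat\sigma^2=\sum_{j=1}^n\{c^\top(\hat\theta-\hat\theta^{(-j)})\}^2,$$
where $\hat\theta^{(-j)}$ omits subject $j$.

**Theorem 1.** *Assume (A1)–(A3), and fix $J$ and $\kappa,\gamma,D>0$. In both models, the following hold uniformly over unit vectors $c$ and over all problems with $d/m\le n^{-\kappa}$.*

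*(a) With probability $1-O(n^{-D})$, all the roots above exist and are unique, and*
$$\Big|\nu^{-1}c^\top(\hat\theta^{[J]}-\theta_0)-P_n\varphi\Big|\le n^\gamma\Big\{\frac{\sqrt d}{m}+\Big(\frac dm\Big)^J\Big\}.$$

*(b) If also $\sigma^2\ge1/(Cm)$, then, with $\Phi$ the standard normal distribution function,*
$$\sup_x\Big|\Pr\big\{c^\top(\hat\theta^{[J]}-\theta_0)\le x\hat\sigma\big\}-\Phi(x)\Big|=O\Big(n^\gamma\Big\{\sqrt{d/m}+\sqrt m\,(d/m)^J\Big\}\Big).$$

If $n\le m^C$ and $d\le m^\alpha$, normality therefore holds whenever
$$\alpha<1-\frac1{2J}.$$
The thresholds for $J=1,2,3$ are $1/2$, $3/4$ and $5/6$. With $d$ and $P$ fixed and $J=1$, part (a) contains both normality results of [1] and improves their remainder from $o_P(n^{-1/2})$ to $O_P(n^{-1+\gamma})$.

The variance condition in (b) is automatic in a correct Cox model with $m\asymp np$. In that case $E(\xi\mid\text{complete data})$ has covariance $A/p$, by the full-cohort information identity.

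For the next theorem, let $V\in\{1,\dots,K\}$ be a stratum label, with $K$ fixed. It may depend on the outcome. Consider weights
$$\Omega=1+\omega_1(R/\pi_V-1),\qquad W=1+\omega_2(R/\pi_V-1),\tag{1}$$
where the processes $\omega_1,\omega_2\in[0,1]$ are functions of the complete data. These include the Self–Prentice, Kalbfleisch–Lawless and inverse-probability weights.

Let $r$ bound $w=1+R/\pi_V+a$ under Bernoulli sampling with probabilities $\pi_k$. Since $\varphi$ is linear in the weights, $\varphi=\varphi_0+(R/\pi_V-1)\varphi_1$, where $\varphi_0$ and $\varphi_1$ depend only on the complete data.

**Theorem 2.** *Assume (A1), (A2) and $d/m\le n^{-\kappa}$. From the $n_k$ members of stratum $k$, sample $\lceil\pi_kn_k\rceil$ uniformly without replacement, independently across strata. Use $\hat\pi_k=\lceil\pi_kn_k\rceil/n_k$ in (1) for all fits. Then Theorem 1(a) holds, with $\varphi$ computed from these weights.*

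*Suppose also that $\sqrt m(d/m)^J\le n^{-\kappa}$, that $n\pi_kP(V=k)\to\infty$ for every $k$, and that*
$$\tau^2:=\frac1n\Big\{P\varphi_0^2+\sum_kP(V=k)(\pi_k^{-1}-1)\operatorname{Var}(\varphi_1\mid V=k)\Big\}\ge\frac1{Cm}.$$
*Then $c^\top(\hat\theta^{[J]}-\theta_0)/(\nu\tau)\Rightarrow N(0,1)$.*

**Theorem 3.** *Fix $\pi\in(0,1]$ and $0<p<\pi(1-p)$. There are correct Cox models with event probability $p$, sampling fraction $\pi$, time-constant covariates in $[-1,1]^d$ and $\theta_0=0$, which satisfy (A1)–(A3) with $m\asymp n$ and have the following property. For some $c_0>0$, whenever $d\to\infty$ and $d\le n^{1-\kappa}$, the first coordinate of $\hat\theta$ satisfies*
$$\liminf\Pr(\hat\theta_1\le-c_0d/n)\ge\tfrac12 .$$

Thus $\sqrt n\,\hat\theta_1$ has no centred normal limit if $d\gtrsim\sqrt n$, and it is not tight if $d/\sqrt n\to\infty$. The case $\pi=1$ is Cox's ordinary estimator.

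## 3. Preliminaries

We work with a class of experiments having common constants. Each has a law $P$, a dimension $d$, and a function $w$ with $1\le w\le r$ and $Pw\le C$. Call $n$ *$\kappa$-admissible* for an experiment if $dr/n\le n^{-\kappa}$. Put
$$\varepsilon=\sqrt{d/m},\qquad\text{so that}\qquad n^{-1/2}\le\varepsilon\le n^{-\kappa/2},\quad d\le n,\quad r\le n.$$

An event holds *with overwhelming probability* (w.o.p.) if, for all $\kappa,D>0$, it fails with probability $O(n^{-D})$. This must be uniform over the class, over $\kappa$-admissible $n$, and over deterministic parameters such as times, indices and unit vectors.

Write $F\prec G$, or $F=O_\prec(G)$, if for every $\gamma>0$ we have $|F|\le n^\gamma G$ w.o.p. Norms are Euclidean or operator norms, and $\|\cdot\|_{\rm F}$ is the Frobenius norm. Call $F$ *tame* if $\|F\|_{L^q}\le C_qn^C$ for all $q$, with $C$ independent of $q$.

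We use three elementary rules.

* **(R1)** The relation $\prec$ respects finite sums and products, and maxima over polynomially many indices. A variable with all moments bounded is $\prec1$. If $F$ has at most $d$ columns and $|Fu|\prec G$ for deterministic unit $u$, then $\|F\|_{\rm F}\prec\sqrt d\,G$.
* **(R2)** By conditioning, a deterministic parameter may be replaced by a random one that is independent of the other variables involved.
* **(R3)** Let $F$ be tame and $F\prec G$, with $G\ge n^{-C}$. By Cauchy–Schwarz, every $L^q$ norm of $(|F|-n^\gamma G)_+$ is $O(n^{-D})$. Hence $\|F\|_{L^q}=O(n^\gamma\|G\|_{L^q})$. If $F$ depends on $t$ and $G$ does not, then also $\int_0^1|F(t)|\,dt\prec G$.

For $I\subset\{1,\dots,n\}$ let $P_n^I=n^{-1}\sum_{i\notin I}\delta_{O_i}$. A superscript $j$ means $I=\{j\}$.

**Lemma.** *(a) Let $F(O)$ be a tame matrix with at most $d$ rows and columns. Suppose $|Fu|+|F^\top\tilde u|\prec w\sqrt d$ for deterministic unit $u,\tilde u$. Then $P_n^IF-PF\prec\varepsilon$ for $|I|\le3$.*

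*(b) Let $F(O_1,O_2)\in\mathbb R^d$ be tame, with $F(O_1,O_2)\prec w(O_1)\sqrt d$. Then $(P_n^j-P)F(\cdot,O_j)\prec\varepsilon$.*

*Proof.* We use the matrix Bernstein inequality [15, Theorem 1.6]. If $M_i$ are independent centred $d_1\times d_2$ matrices with $\|M_i\|\le R_0$, and both $\|\sum EM_iM_i^\top\|$ and $\|\sum EM_i^\top M_i\|$ are at most $v_0$, then
$$\Pr\Big(\Big\|\sum M_i\Big\|\ge x\Big)\le(d_1+d_2)\exp\Big(\frac{-x^2/2}{v_0+R_0x/3}\Big).$$

(a) By (R1), $F\prec rd$. Discard the part of $F$ where $\|F\|>n^\gamma rd$. W.o.p. this changes no summand, and it changes the mean by $O(n^{-D})$. By (R3) and $Pw^2\le Cr$, we may take $v_0=Cn^{1+\gamma}dr$ and $R_0=2n^\gamma rd$. Now take $x=n^{1+2\gamma}\varepsilon$. Deleting three terms costs $O_\prec(rd/n)=O_\prec(\varepsilon^2)$.

(b) Discard the part where $|F|>n^\gamma w(O_1)\sqrt d$. The conditional mean of this part given the second argument has all $L^q$ norms $O(n^{-D})$. Apply the inequality conditionally on $O_j$, with $v_0=Cn^{1+2\gamma}dr$ and the same $R_0$ and $x$. The missing $j$th term contributes $O_\prec(\sqrt d/n)$. ∎

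In particular $P_nw\prec1$, so
$$n^{-2}\sum_jw_j^2\prec1/m.\tag{2}$$

## 4. A Z-theorem for bundled parameters in growing dimension

Let $\Psi(h;Q)\in\mathbb R^d$ be defined for $h\in\mathbb R^d$ and finite discrete measures $Q$. The target is $h=0$. The nuisance estimate, which may depend on $h$, has already been substituted, so $\Psi$ may be nonlinear in $Q$.

We assume that $\Psi(h;\lambda Q)=\lambda\Psi(h;Q)$ for $\lambda>0$, that $\Psi(\cdot;Q)$ is $C^1$, and that a root with nonsingular Jacobian is its only root. The last property holds for affine maps and for gradients of concave functions.

Write $U^I=\Psi(\cdot;P_n^I)$. Let $\hat h^I$ be its unique root, or $0$ if there is no unique root. We omit the superscript when $I=\emptyset$. Suppose each experiment comes with the following objects, none depending on $n$:

* a matrix $A$ with $\|A^{-1}\|\le C$;
* a tame function $\xi(O)$ with $P\xi=0$ and $u^\top\xi\prec w$ for deterministic unit $u$;
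* matrices $B_{ij}$ with $d$ columns and at most $d$ rows, depending only on $(O_i,O_j)$, with $|B_{ij}u|\prec1$ for deterministic unit $u$.

Define
$$\|h\|_*=|h|+\max_{i,j\le n}|B_{ij}h|,\qquad\rho(h)=\varepsilon+\|h\|_* .$$
By (R1), $\|B_{ij}\|_{\rm F}\prec\sqrt d$. Hence $\|h\|_*\prec\sqrt d\,|h|$ simultaneously in $h$.

A *polynomial map* is a function of $(h,Q)$ of the form $\sum_{l=0}^M\int K_l(h;o_1,\dots,o_l)\,dQ^l$, not depending on $n$. Here $M$ is common to the class, and $K_l$ is a polynomial in $h$ of degree at most $M$. Its coefficients must be tame at every $(O_{i_1},\dots,O_{i_l})$, with repeated indices allowed. By Hölder's inequality, polynomial maps are closed under sums, products and substitution for $h$.

We assume the following for $|I|\le2$, simultaneously for all $h,\tilde h$ with $\|h\|_*,\|\tilde h\|_*\le1$.

**(Z1)** $U(0)\prec\varepsilon$ and $U(h)-U^I(h)\prec\sqrt d/m$.

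**(Z2)** $\nabla U^I(h)+A\prec\rho(h)$, and
$$\nabla U^j(h)-\nabla U^j(\tilde h)\prec\max_{i,l\ne j}|B_{il}(h-\tilde h)|.$$

**(Z3)** For any unit vector $u$ that is a function of the subjects other than $j$,
$$u^\top\big[n\{U(h)-U^j(h)\}-\xi_j\big]\prec\rho(h)w_j.$$

**(Z4)** For each $L$ there is a polynomial map $\Psi_L$ with $\Psi_L(0;P)=0$ and $U(h)-\Psi_L(h;P_n)\prec\rho(h)^L$.

**Theorem 4.** *Under (Z1)–(Z4), $\|\hat h\|_*\prec\varepsilon$, and both conclusions of Theorem 1 hold with $\hat\theta=\hat h$, $\theta_0=0$ and $\nu=1$.*

*Proof.* **Step 1: existence and localization.** Put $\Gamma^I(h)=h+A^{-1}U^I(h)$. If random vectors $h,\tilde h$ satisfy $\|h\|_*+\|\tilde h\|_*\prec\varepsilon$, then integrating (Z2) along the segment between them gives
$$|\Gamma^I(h)-\Gamma^I(\tilde h)|\prec\varepsilon|h-\tilde h|,\qquad |h-\tilde h|\prec|U^I(h)-U^I(\tilde h)|.\tag{3}$$
The second bound follows from the first, because $\varepsilon\le n^{-\kappa/2}$.

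Let $h_0^I=0$ and $h_{l+1}^I=\Gamma^I(h_l^I)$. Then $h_l^I$ is independent of the subjects in $I$. We claim that for each fixed $l$ and all $|I|\le2$,
$$|h_l|\prec\varepsilon,\qquad|h_l-h_l^I|\prec\sqrt d/m,\qquad\|h_l^I\|_*\prec\varepsilon.\tag{4}$$
The first two bounds imply the third. Indeed $\sqrt d/m\le\varepsilon$, and (R2) gives
$$|B_{ij}h_l^I|\le|B_{ij}h_l^{\{i,j\}}|+\|B_{ij}\|\,|h_l^I-h_l^{\{i,j\}}|\prec\varepsilon+d/m.$$
The claim is trivial for $l=0$. If it holds for $l$, then (3) and (Z1) give
$$|h_{l+1}|\le|\Gamma(0)|+|\Gamma(h_l)-\Gamma(0)|\prec\varepsilon,$$
$$|h_{l+1}-h_{l+1}^I|\le|\Gamma(h_l)-\Gamma^I(h_l)|+|\Gamma^I(h_l)-\Gamma^I(h_l^I)|\prec\sqrt d/m.$$
This proves (4).

By (3), $|h_{l+1}^I-h_l^I|\prec\varepsilon^{l+1}$. Choose a fixed $l$ with $\varepsilon^{l+1}\le n^{-3}$. On the Euclidean ball of radius $n^{-2}$ about $h_l^I$ we have $\|h\|_*\prec\varepsilon$. So w.o.p. $\Gamma^I$ is a $\frac12$-contraction of this ball into itself. Its fixed point is a root with nonsingular Jacobian, and hence is the unique root. Using (3) again, for every fixed $l$,
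$$\|\hat h^I\|_*\prec\varepsilon,\qquad|\hat h-h_l|\prec\varepsilon^{l+1}.\tag{5}$$

**Step 2: deleting one subject.** We show that
$$c^\top(\hat h-\hat h^j)=\varphi_j/n+O_\prec(\varepsilon w_j/n).\tag{6}$$
Put $g=U(\hat h)-U^j(\hat h)$ and $H=-\nabla U^j(\hat h^j)$. Interpret $H^{-1}$ as zero when $H$ is singular. This matrix is independent of $O_j$, and $H^{-1}-A^{-1}\prec\varepsilon$. By (Z3) and (5), every vector $u$ determined by the other subjects satisfies
$$u^\top g=u^\top\xi_j/n+O_\prec(\varepsilon|u|w_j/n),\qquad u^\top g\prec|u|w_j/n.\tag{7}$$

Let $\delta=H^{-1}g$. Apply (7) to the rows of $H^{-1}$, and to the rows of $B_{il}H^{-1}$ for $i,l\ne j$. These matrices have Frobenius norm $\prec\sqrt d$, so
$$|\delta|+\max_{i,l\ne j}|B_{il}\delta|\prec\sqrt d\,w_j/n.$$
In particular $\|\delta\|_*\prec dw_j/n\le\varepsilon^2$. The second part of (Z2) now gives
$$|U^j(\hat h^j+\delta)+g|\prec dw_j^2/n^2\le\varepsilon^2w_j/n.$$
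Since $U^j(\hat h)=-g$ w.o.p., (3) yields $\hat h-\hat h^j-\delta\prec\varepsilon^2w_j/n$. Finally, apply (7) to both terms of
$$c^\top\delta=c^\top A^{-1}g+c^\top(H^{-1}-A^{-1})g.$$
This proves (6).

**Step 3: fluctuations.** Let $f_n$ be $c^\top\hat h$ truncated to $[-1,1]$. By (5), $f_n=c^\top\hat h$ w.o.p. Put $\Lambda=f_n-P_n\varphi$. Let $\Lambda_j$ be its value after replacing $O_j$ by an independent copy, whose weight we call $\tilde w_j$.

The two samples have the same $\hat h^j$. Hence (6) and (2) give
$$\sum_j(\Lambda-\Lambda_j)^2\prec\varepsilon^2n^{-2}\sum_j(w_j^2+\tilde w_j^2)\prec\varepsilon^2/m=d/m^2.$$
The moment Efron–Stein inequality [16, Theorem 2] gives, for $q\ge2$,
$$\|\Lambda-E\Lambda\|_{L^q}\le C_q\Big\|\Big\{\sum_j(\Lambda-\Lambda_j)^2\Big\}^{1/2}\Big\|_{L^q}.$$
All these variables are tame. By (R3) and Markov's inequality,
$$c^\top\hat h=P_n\varphi+Ef_n+O_\prec(\sqrt d/m).\tag{8}$$

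**Step 4: bias.** We approximate $Ef_k$ by a polynomial in $1/k$. We then bound its coefficients by evaluating it at much smaller sample sizes.

Fix the experiment, a $\kappa$-admissible $n$, and $\gamma\in(0,\kappa/2)$. Put $k_0=\lceil n^\gamma dr\rceil\le2n^{1-\kappa/2}$. Every integer $k\in[k_0,n]$ is $\gamma$-admissible. It also satisfies $k\ge n^\gamma$ and $\varepsilon_k:=\sqrt{dr/k}\le n^{-\gamma/2}$. So the hypotheses and Step 1 apply uniformly at these sample sizes.

Choose $L\ge6/\gamma$, so that $\varepsilon_k^L\le n^{-3}$. Define polynomial maps
$$\tilde h_0(Q)=0,\qquad\tilde h_{l+1}(Q)=\tilde h_l(Q)+A^{-1}\Psi_L(\tilde h_l(Q);Q).$$
They satisfy $\tilde h_l(P)=0$.

At sample size $k$ we have $\tilde h_l(P_k)-h_l\prec\varepsilon_k^L$, by induction on $l$. Indeed, this bound and (4) imply $\|\tilde h_l(P_k)\|_*\prec\varepsilon_k$, and then (Z4) and (3) give the bound for $l+1$. By (5) and (R3), it follows that
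$$Ef_k=E\,c^\top\tilde h_L(P_k)+O(1/n),\qquad k_0\le k\le n.$$

For a kernel $K$ of order $l$, grouping indices by their pattern of coincidences gives
$$E\int K\,dP_k^l=\sum_{\mathcal P}\frac{k(k-1)\cdots(k-|\mathcal P|+1)}{k^l}\,EK_{\mathcal P}.$$
Here $\mathcal P$ runs over the partitions of $\{1,\dots,l\}$, and $K_{\mathcal P}$ uses one independent subject for each block. The right side is a polynomial in $1/k$ with constant term $\int K\,dP^l$. Since $\tilde h_L(P)=0$, we obtain
$$Ef_k=\sum_{l=1}^M\beta_lk^{-l}+O(1/n),\qquad k_0\le k\le n,\tag{9}$$
where the $\beta_l$ do not depend on $k$, and $M$ depends only on $L$ and the class.

Now $|Ef_k|\le1$, and $(M+1)k_0\le n$ for large $n$. So the polynomial $x\mapsto\sum_l\beta_lk_0^{-l}x^l$ is bounded at the fixed nodes $1,\frac12,\dots,\frac1{M+1}$. Lagrange interpolation gives
$$|\beta_l|\le Ck_0^l.\tag{10}$$

Apply (8) and (9) to each group in the definition of $\hat\theta^{[J]}$. A group of the $j$th split has size $n/j+O(1)$. The binomial identities give $\sum_j\lambda_j=1$ and $\sum_j\lambda_jj^l=0$ for $1\le l<J$. The linear terms therefore add up to exactly $P_n\varphi$. By (10), the means add up to
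$$\sum_{l=1}^M\beta_ln^{-l}\sum_j\lambda_jj^l+O(1/n)=O\big((k_0/n)^J+1/n\big).$$
Since $k_0/n\le2n^\gamma d/m$, $1/n\le\sqrt d/m$, and $\gamma$ is arbitrarily small, conclusion (a) follows.

**Step 5: studentization.** By (6) and (2), $\hat\sigma^2=P_n\varphi^2/n+O_\prec(\varepsilon/m)$. Applying the Lemma to $\varphi^2/r\prec w$ gives $\hat\sigma^2=\sigma^2+O_\prec(\varepsilon/m)$. Under the variance condition, $\hat\sigma/\sigma=1+O_\prec(\varepsilon)$.

By (R3), $P|\varphi|^3=O(n^\gamma r^2)$, while $P\varphi^2\ge r/C$. The Berry–Esseen theorem puts $P_n\varphi/\sigma$ within Kolmogorov distance $O(n^\gamma m^{-1/2})$ of $N(0,1)$. Conclusion (b) now follows from (a), because $\Phi$ is Lipschitz and $\sup_x|\Phi(x(1+\delta))-\Phi(x)|=O(|\delta|)$ as $\delta\to0$. ∎

## 5. Proof of Theorem 1

We verify the hypotheses of Theorem 4 with $h=(\theta-\theta_0)/\nu$. By (A1)–(A3), $|\eta(t)|$ and $\|v(t)\|$ are bounded, and $Pa=1$.

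The equation defining $\theta_0$ says that $P[aX(T)]=0$ in the Cox case and $P[aX(T)]=A\zeta$ in the additive case. In the latter case (A1) and (A2) give $|\zeta|\le C$. In both cases $\xi$ is tame, $P\xi=0$ and $u^\top\xi\prec w$.

### 5.1 The Cox model

For $k=0,1,2$ let $S_k(t,h;Q)=Q[b(t)e^{h^\top X(t)}X(t)^{\otimes k}]$, where $X^{\otimes2}=XX^\top$. Put $\bar X=S_1/S_0$, with $\bar X=-\eta$ when $S_0=0$. The estimating function divided by $p$ is
$$\Psi(h;Q)=Q\big[a\{X(T)-\bar X(T,h;Q)\}\big].$$
It is the gradient of a concave function. Take $B_{ij}=\Delta_iX_j(T_i)^\top$.

Using (R2) when $i\ne j$, and the conditional bounds in (A1) when $i=j$, we get
$$|B_{ij}u|\prec1,\qquad\Delta_i|X_j(T_i)|\prec\sqrt d,\qquad\Delta_ib_j(T_i)\prec w_j.\tag{11}$$

Let $Q=P_n^I$. At each fixed $t$, the Lemma gives
$$|S_0(t,0)-1|+|S_1(t,0)|+\|S_2(t,0)-v(t)\|\prec\varepsilon.\tag{12}$$
This bound also holds simultaneously at the failure times $t=T_i$. To see this, delete subject $i$, apply (R2), and restore its term, which is $\prec rd/n=\varepsilon^2$ by (11). No supremum over all $t$ is needed.

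Now let $t$ be the failure time of a subject outside $I$, and let $\|h\|_*,\|\tilde h\|_*\le1$. All exponential factors lie in $[e^{-1},e]$. Passing from $h$ to $\tilde h$ changes each of them by at most $e\delta$, where $\delta=\max_{i,l\notin I}|B_{il}(h-\tilde h)|$. By Cauchy–Schwarz, $S_0$, $S_1$ and $S_2$ change by at most $e\delta$ times
$$S_0(t,0),\qquad\{S_0(t,0)\|S_2(t,0)\|\}^{1/2},\qquad\|S_2(t,0)\|,$$
respectively. So w.o.p. the $S_k$ are bounded, they change by $O(\delta)$, and $S_0\ge1/(2e)$. In particular,
$$|S_0(t,h)-1|+|\bar X(t,h)|+\|S_2(t,h)-v(t)\|\prec\rho(h).\tag{13}$$

*Verification of (Z2).* We have $-\nabla\Psi=Q[a(S_2/S_0-\bar X\bar X^\top)(T,h)]$. The Lemma gives $Qa\prec1$ and $Q[av(T)]-A\prec\varepsilon$. Both parts of (Z2) follow from the preceding bounds.

*Verification of (Z1).* The bound $U(0)\prec\varepsilon$ follows from (12) and the Lemma applied to $aX(T)$. For $|I|\le1$ and $j\notin I$, let $Q^-=Q-\delta_{O_j}/n$. When the denominators are positive,
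$$D_j(t,h):=n\{\bar X(t,h;Q)-\bar X(t,h;Q^-)\}=\frac{b_j(t)e^{h^\top X_j(t)}}{S_0(t,h;Q)}\{X_j(t)-\bar X(t,h;Q^-)\}.\tag{14}$$
Moreover,
$$n\{\Psi(h;Q)-\Psi(h;Q^-)\}=a_j\{X_j(T_j)-\bar X(T_j,h;Q)\}-Q^-[aD_j(T,h)].\tag{15}$$
By (11) and (13), this is $\prec w_j\sqrt d\le r\sqrt d$. At most two such deletions give (Z1).

*Verification of (Z3).* Take $Q=P_n$. For $i\ne j$, the pair $(u,T_i)$ is independent of $O_j$, so $u^\top X_j(T_i)\prec1$. By (13)–(15),
$$u^\top n\{U(h)-U^j(h)\}=u^\top\big\{a_jX_j(T_j)-P_n^j[ab_j(T)X_j(T)]\big\}+O_\prec(\rho(h)w_j).$$
Part (b) of the Lemma, applied to $ab_j(T)X_j(T)/w_j$, gives
$$\Big|P_n^j[ab_j(T)X_j(T)]-\int b_jX_j\,d\mu\Big|\prec\varepsilon w_j.$$
This bound is in Euclidean norm, so it is unaffected by the dependence of $u$ on the other subjects. This proves (Z3).

*Verification of (Z4).* Obtain $\tilde S_k$ from $S_k$ by replacing $e^{h^\top X}$ with its Taylor polynomial of degree $L$. Define $\Psi_L$ by replacing $\bar X$ with $\tilde S_1\sum_{l=0}^L(1-\tilde S_0)^l$.

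The Cauchy–Schwarz bounds above give $S_k-\tilde S_k\prec\|h\|_*^{L+1}$ at the failure times. Also
$$S_0^{-1}-\sum_{l=0}^L(1-S_0)^l=(1-S_0)^{L+1}/S_0.$$
Thus $U(h)-\Psi_L(h;P_n)\prec\rho(h)^L$. The coefficients of $\Psi_L$ are built from products of $a_i$, $\Delta_ib_j(T_i)$ and coordinates of $\Delta_iX_j(T_i)$, so they are tame. Finally, $\Psi_L(0;P)=0$ because $P[aX(T)]=0$ and $P[b(t)X(t)]=0$.

### 5.2 The additive model

Now $\vartheta=0$, and $\bar X$ and $D_j$ are evaluated at $h=0$. The estimating function divided by $p$ is the affine map
$$\Psi(h;Q)=G(Q)-H(Q)(\zeta+h),$$
where, with $z(t;Q)=Q[\Omega YZ(t)]$,
$$G(Q)=Q[a\{X(T)-\bar X(T;Q)\}],\qquad H(Q)=\int\big\{Q[\Omega YXZ^\top]-\bar X(t;Q)z(t;Q)^\top\big\}dt.$$
Take $B_{ij}=(\int Z_jZ_j^\top dt)^{1/2}$. Then $|B_{ij}h|=\|h^\top Z_j\|_{L^2[0,1]}$, and $|B_{ij}u|\prec1$ by (A1).

Section 5.1 at $h=0$ handles $G$. It gives $G(P_n)=A\zeta+O_\prec(\varepsilon)$, the deletion bound in (Z1), a polynomial approximation, and (Z3) with leading term $a_jX_j(T_j)-\int b_jX_j\,d\mu$.

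It remains to treat $H$. At each fixed $t$, the Lemma gives
$$\bar X\prec\varepsilon,\qquad z-s\eta\prec\varepsilon,\qquad Q[\Omega YXZ^\top]-sv\prec\varepsilon.$$
These quantities are tame, since $|\bar X(t)|\le|\eta(t)|+\max_i|Z_i(t)|$. Integrating by (R3) gives $H(P_n^I)-A\prec\varepsilon$. This proves $U(0)\prec\varepsilon$. It also proves (Z2), since the Jacobian is constant in $h$.

Next,
$$n\{H(Q)-H(Q^-)\}=\int\Big[\Omega_jY_j\{X_j-\bar X(t;Q)\}Z_j^\top-D_j(t)z(t;Q^-)^\top\Big]dt.\tag{16}$$
At each fixed $t$, $D_j(t)$ is tame, and (14) gives $D_j(t)\prec w_j\sqrt d$. When $Q=P_n$ and $u$ is as in (Z3), it also gives
$$u^\top D_j(t)=b_j(t)u^\top X_j(t)+O_\prec(\varepsilon w_j).$$

Apply the matrix (16) to $h$. By Cauchy–Schwarz in $t$ and (R3), the result has norm $\prec w_j\sqrt d\,\|h\|_*$. When $Q=P_n$, its inner product with $u$ is $\prec w_j\|h\|_*$. Both bounds hold simultaneously in $h$.

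Apply (16) instead to the deterministic vector $\zeta$. The result has norm $\prec w_j\sqrt d$. When $Q=P_n$, since $b_js=W_jY_j$, its inner product with $u$ is
$$u^\top\int Y_jX_j(\Omega_jZ_j-W_j\eta)^\top\zeta\,dt+O_\prec(\varepsilon w_j).$$
Together with the bounds for $G$, this proves (Z1) and (Z3).

For (Z4), replace $\bar X$ by $S_1\sum_{l\le L}(1-S_0)^l$ in both $G$ and $H$. At each fixed $t$ the error is tame and $\prec\varepsilon^L$, so (R3) applies. The resulting polynomial map satisfies $\Psi_L(0;P)=P[aX(T)]-A\zeta=0$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

**The expansion.** Set $\hat\pi_k=1$ for an empty stratum. Fix a possible vector $N=(n_1,\dots,n_K)$ of stratum sizes. It determines probabilities $\hat\pi_k\ge\pi_k$. Bernoulli sampling with these probabilities satisfies (A3) with the same $r$ and with $Pw=3$. The quantities $\theta_0$, $A$, $\varphi_0$ and $\varphi_1$ do not change.

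Under this Bernoulli design, condition on a cohort with stratum sizes $N$. The integer $\hat\pi_kn_k$ is a mode of $\mathrm{Bin}(n_k,\hat\pi_k)$. Hence all $K$ sample sizes take their prescribed values with probability at least $(n+1)^{-K}$. Given this event, the sample has exactly the law of the design without replacement.

Therefore the probability that the sizes equal $N$ and Theorem 1(a) fails without replacement is at most $(n+1)^K$ times its failure probability under this Bernoulli design. There are at most $(n+1)^K$ vectors $N$. Since $D$ is arbitrary in Theorem 1, the expansion follows.

**Normality.** The remainder is $o_P(m^{-1/2})$, so it suffices to treat $P_n\varphi$. The quantities $1/p$, $1/\pi_V$ and $\Delta\omega_1(T)/(p\pi_V)$ are at most $r$. For the first, use $1=Pa\le rp$; for the others, evaluate $w$ at $R=1$. So (A1) gives
$$P|\varphi_0|^q+P\big[\pi_V^{1-q}|\varphi_1|^q\big]\le Cr^{q-1},\qquad q=2,3.\tag{17}$$

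Let $\bar\varphi_l=E(\varphi_l\mid V)$. The numbers $R_i/\hat\pi_{V_i}-1$ sum to zero in each stratum. Hence $P_n\varphi=L_1+L_2$, where
$$L_1=P_n\bar\varphi_0,\qquad L_2=P_n\big[\varphi_0-\bar\varphi_0+(R/\hat\pi_V-1)(\varphi_1-\bar\varphi_1)\big].$$
Given all the pairs $(V_i,R_i)$, $L_1$ is fixed and the summands of $L_2$ are independent and centred. The conditional variance of $L_2$ is
$$n^{-2}\sum_kn_k\big\{\operatorname{Var}(\varphi_0\mid V=k)+(\hat\pi_k^{-1}-1)\operatorname{Var}(\varphi_1\mid V=k)\big\}.$$

We have $n_k/\{nP(V=k)\}\to1$ and $\hat\pi_k/\pi_k\to1$ in probability. By (17), the conditional variance is therefore $\tau^2-\operatorname{Var}L_1+o_P(1/m)$, and $\tau^2\asymp1/m$.

Also by (17), the sum of the conditional third absolute moments in $\sqrt m\,L_2$ is $O_P(m^{-1/2})$. The same bound holds unconditionally for the centred i.i.d. sum $\sqrt m\,L_1$. Apply Lyapunov's expansion of the characteristic function, first conditionally to $L_2$ and then to $L_1$. This gives $E\exp\{it(L_1+L_2)/\tau\}\to e^{-t^2/2}$. ∎

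## 7. Proof of Theorem 3

Let $V$ be Bernoulli$(1/2)$, let $G$ be uniform on $\{-1,1\}^{d-1}$, and let $R$ be Bernoulli$(\pi)$. Take an exponential failure time, censored at $1$, with event probability $p$. Let these four variables be independent. Set
$$Z=(V,VG),\qquad\Omega=1,\qquad W=R/\pi.$$
The Cox model holds with $\theta_0=0$ and $A=\operatorname{diag}(\frac14,\frac12,\dots,\frac12)$. Assumptions (A1)–(A3) hold with $r$ constant.

Write $\hat\theta=(\hat\alpha,\hat\beta)$. Theorem 4 gives $|\hat\theta|+\max_jV_j|\hat\beta^\top G_j|\prec\varepsilon$.

Let $N_0(t)$ and $N_1(t)$ count the subcohort members at risk with $V=0$ and $V=1$. Among the latter, let $\bar G(t)$ be the mean of $G$, and let $K_t(\beta)$ be the logarithm of the mean of $e^{\beta^\top G}$. Exactly as in (12) and (13), at all failure times
$$\log\{N_1(t)/N_0(t)\}\prec\varepsilon,\qquad\bar G(t)\prec\varepsilon,\qquad\nabla^2K_t-\mathrm{Id}\prec\varepsilon\ \text{ on the segment }[0,\hat\beta].$$
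Consequently
$$\nabla K_t(\hat\beta)=\bar G(t)+\hat\beta+O_\prec(\varepsilon^2),\qquad K_t(\hat\beta)=\hat\beta^\top\bar G(t)+\tfrac12|\hat\beta|^2+O_\prec(\varepsilon^3).$$

Put $z_t=\hat\alpha+K_t(\hat\beta)+\log\{N_1(t)/N_0(t)\}$, so that $z_t\prec\varepsilon$. Let
$$\ell_t=\frac{e^{z_t}}{1+e^{z_t}}=\frac12+\frac{z_t}4+O_\prec(\varepsilon^3).$$
Let $\langle\cdot\rangle$ denote the average over cases. Let $x$ be the mean of $G$ over cases with $V=1$, and put $y=\langle\bar G(T)\rangle$. The estimating equations are
$$\langle V\rangle=\langle\ell_T\rangle,\qquad\langle V\rangle x=\langle\ell_T\nabla K_T(\hat\beta)\rangle.$$

The Lemma gives $x\prec\varepsilon$ and $\langle V\rangle-\frac12\prec\varepsilon$. The second equation then yields $\hat\beta=x-y+O_\prec(\varepsilon^2)$. Thus $\langle K_T(\hat\beta)\rangle=\frac12(|x|^2-|y|^2)+O_\prec(\varepsilon^3)$, and the first equation gives
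$$\hat\alpha=\Xi-\tfrac12(|x|^2-|y|^2)+O_\prec(\varepsilon^3),\qquad\Xi=4\langle V\rangle-2-\Big\langle\log\frac{N_1(T)}{N_0(T)}\Big\rangle.\tag{18}$$
Set $\Xi=0$ where it is undefined. Replacing every $V_i$ by $1-V_i$ changes its sign, so $\Pr(\Xi\le0)\ge\frac12$.

Condition on all variables except the $G_j$. Each of $x$ and $y$ is then a fixed convex combination $\sum_j\omega_jG_j$. Its $d-1$ coordinates are independent, with variance $\sum\omega_j^2$ and fourth moment at most $3(\sum\omega_j^2)^2$. By Chebyshev's inequality, its squared norm is $(1+o_P(1))\,d\sum\omega_j^2$.

For $x$ we have $\sum\omega_j^2=(2+o_P(1))/(np)$. For $y$ we have
$$\sum\omega_j^2\le\max_j\omega_j\le\frac1{N_1(1)}=\frac{2+o_P(1)}{n\pi(1-p)}.$$
Therefore
$$\tfrac12(|x|^2-|y|^2)\ge\frac dn\Big\{\frac1p-\frac1{\pi(1-p)}-o_P(1)\Big\}.$$
The remainder in (18) is $o_P(d/n)$. The theorem follows with $c_0=\frac12\{p^{-1}-\pi^{-1}(1-p)^{-1}\}>0$. ∎

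## 8. Scope

Estimators built from these roots cannot go beyond the exponent $1$. With time-constant covariates, the Jacobian is singular once $d$ exceeds the number of measured subjects, which is $O_P(m)$ when $p\asymp\pi$.

We determine exponents only. We do not track logarithmic factors, and we do not treat $d\asymp m$ or calibrated weights. Theorem 1 contains the case-cohort normality theorems of [1]. Theorem 4 does not contain their abstract Lemma 2.2, which also allows nonsmooth estimating functions in fixed dimension.
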